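# Sharp instability of the peaked wave, and stability of the cusped waves, in a local model for shallow water

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natali, Pelinovsky and Wang showed that certain perturbations of the peaked periodic wave of an extended Hunter–Saxton equation develop slopes of order one. They left open whether perturbations grow in $H^1$, and whether the cusped waves are stable. We prove that *every* small nonzero perturbation, measured in their frame, grows to order one in $H^1$ and in $L^\infty$. We find the exact exponential rate and optimal bounds for the escape time. Modulo translations, every such perturbation still escapes in $W^{1,\infty}$, with optimal threshold $\pi/4$. In $H^1$ modulo translations, a perturbation of size $\varepsilon$ in any fixed Lipschitz direction grows to order $\sqrt\varepsilon$ and no further. Finally, all cusped periodic waves are orbitally stable in $H^1$ under co-periodic perturbations.

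## 1. Introduction

We study the model of Locke and Pelinovsky [LP],
$$2c\,\eta_{tx}=(c^2-2\eta)\eta_{xx}-\eta_x^2+\eta,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z .$$
The substitution $\eta(t,x)=u(t/c,\,x+ct/2)$ turns the evolution form used in [NPW] into
$$u_t+uu_x=\tfrac12\partial_x^{-1}(u+u_x^2),\qquad \int_{\mathbb T}(u+u_x^2)\,dx=0, \tag{1.1}$$
where $\partial_x^{-1}$ is the primitive of mean zero. The constraint is forced by the model. We call $u_0\in H^1(\mathbb T)$ *admissible* if it satisfies the constraint. Every $H^1$ function becomes admissible after adding a unique constant.

Put $\kappa=\pi/4$. The peaked wave is $\phi(x-\kappa^2t)$, where $\phi$ is periodic and
$$\phi=\kappa^2-\psi,\qquad \psi(x)=\tfrac18x(2\pi-x)\quad(0\le x\le 2\pi).$$

Every admissible datum has a global conservative solution $u$, with characteristics $X(t,\xi)$ satisfying $X(0,\xi)=\xi$ (Section 2). For Lipschitz data this is the usual solution up to the breaking time. After breaking, our statements refer to the conservative continuation.

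The conserved energy is $E=\|u_x(t)\|_2^2+\nu(t)$, where $\nu(t)\ge0$ is the energy concentrated on a null set. We have $\nu(t)=0$ for $t=0$, for almost every $t$, and for all $t$ before breaking.

Following [NPW], we measure the perturbation in the frame of a characteristic:
$$\zeta(t,x)=u\big(t,x+X(t,\xi_0)\big)-\phi(x),\qquad N(t)=\|\zeta_x(t)\|_2^2+\nu(t).$$
We also use the distances to the orbit of $\phi$:
$$d(t)^2=\min_a\|u_x(t)-\phi'(\cdot-a)\|_2^2+\nu(t),\qquad d_\infty(t)=\inf_a\|u_x(t)-\phi'(\cdot-a)\|_\infty .$$
Because of the constraint, these quantities control the full $H^1$ and $W^{1,\infty}$ distances.

### Known results

Natali, Pelinovsky and Wang [NPW, Theorem 4] proved that for each $\delta>0$ *there exists* $\zeta_0$ with $\|\zeta_0\|_{W^{1,\infty}}\le\delta$ such that $\|\zeta(t)\|_{W^{1,\infty}}=1$ at some time. Their data have a suitably negative one-sided slope at the peak. They also proved that the $L^2$ spectrum of the linearization is a strip, which in the time scale of (1.1) is $|\operatorname{Re}\lambda|\le\kappa/2$. They state as open both the growth of $\|\zeta\|_{H^1}$ and the stability of the cusped waves.

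For the Camassa–Holm equation, analogous nonlinear results and linearized $H^1$ growth are in [NP, MP].

The function $m=\frac14-u_{xx}$ satisfies $m_t+um_x+2u_xm=0$. So, up to a Galilean transformation and scaling, (1.1) is the $\mu$-Camassa–Holm equation of [KLM], and two further results apply.

- Chen, Lenells and Liu [CLL] proved orbital stability of the peaked wave in $H^1$. Their statement is qualitative and holds up to breaking.
- Preston [Pr] proved that $C^2$ solutions break when $m$ changes sign.

For the Camassa–Holm equation on the line, orbital stability beyond breaking is known for peakons [GLW] and, by recent work of Palacios [Pa], for solitary cuspons. I know of no stability theorem for periodic cusped waves.

### New results

**Theorem 1 (every perturbation escapes).** Fix $0<R<\pi^3/8$. There are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon:=d(0)\le\varepsilon_0$, and let $\xi_0$ be arbitrary. Then every connected component $I$ of $\{t\in\mathbb R:N(t)<R\}$ is bounded and contains exactly one critical point $t_0$ of $N$. The value $N_0=N(t_0)$ satisfies $N_0\ge\varepsilon^4/C$, and
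$$C^{-1}N_0\,e^{\kappa|t-t_0|}\le N(t)\le N_0\,e^{\kappa|t-t_0|}\qquad(t\in I). \tag{1.2}$$
If $\xi_0$ is a maximum point of $u_0$, then $N(0)=\varepsilon^2$, and the first time $T>0$ with $N(T)=R$ satisfies
$$\frac2\kappa\log\frac1\varepsilon-C\le T\le\frac6\kappa\log\frac1\varepsilon+C,\qquad \zeta(T,0)=-\frac R\pi+O(\varepsilon). \tag{1.3}$$
The constants $\pi^3/8$, $2/\kappa$ and $6/\kappa$ are optimal.

To compare with [NPW], let $u_0=\phi+\zeta_0$ be admissible, with $\zeta_0\ne0$ small in $W^{1,\infty}$. Then $0$ is a maximum point of $u_0$, by (3.5) below. Taking $\xi_0=0$ and $R=7/2>\pi$ gives $\|\zeta(T)\|_\infty>1$. Hence the conclusion of [NPW, Theorem 4] holds, before any breaking, for *every* such $\zeta_0$. Moreover, the $H^1$ norm of $\zeta$ does grow. Its nonlinear growth rate is exactly $\kappa/2$, the edge of the spectral strip.

The next two theorems show how much of this instability remains when arbitrary translations are allowed.

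**Theorem 2 (orbital escape in $W^{1,\infty}$).** For each $\sigma\in(0,\kappa/2]$ there are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon:=d(0)\le\varepsilon_0$, then every time interval of length $\frac4\kappa\log\frac1\varepsilon+C$ contains a time $t$ with
$$d_\infty(t)\ge\frac\pi4-\sigma .$$
The constants $\pi/4$ and $4/\kappa$ are optimal.

**Theorem 3 (the square-root law in $H^1$).**

(a) There is an absolute constant $C$ such that $d(t)^2\le C\,d(t')$ for all $t,t'\in\mathbb R$ with $d(t')\le1$.

(b) Let $f\in W^{1,\infty}(\mathbb T)$ be any nonconstant function, and let $u_0=\phi+\varepsilon f+\text{const}$ be admissible. For small $\varepsilon>0$,
$$C_f^{-1}\sqrt\varepsilon\le\sup_{t\ge0}d(t)\le C_f\sqrt\varepsilon .$$
The lower bound is reached before breaking.

(c) There are admissible data arbitrarily close to $\phi$ in $W^{1,\infty}$ for which $\|u_x(t)\|_p\to\infty$ in finite time for every $p>2$. Among admissible data, $\phi$ is orbitally stable in $W^{1,p}$ if and only if $1\le p\le2$.

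The cusped $2\pi$-periodic waves with one crest per period form a family $\phi_r$, $0<r<1$, defined in Section 7. It contains all the cusped waves of [LP, NPW].

**Theorem 4 (cusped waves are stable).** For every $r\in(0,1)$ and $\varepsilon>0$ there is $\delta>0$ such that, for admissible $u_0$ with $\|u_0-\phi_r\|_{H^1}<\delta$,
$$\sup_{t\in\mathbb R}\Big(\inf_a\|u(t)-\phi_r(\cdot-a)\|_{H^1}^2+\nu(t)\Big)<\varepsilon .$$

The proofs rest on two convexity properties. First, $N$ is a strictly convex function of time whenever it is small and positive (Lemma 5). Second, the functional that governs orbital stability becomes convex in a mass coordinate (Lemma 7). The idea of controlling the maximum of $u$ by two conserved quantities is due to Constantin and Strauss [CS]. Theorem 3(a) is a quantitative version of [CLL] that also holds beyond breaking.

## 2. Conservative solutions

We use the square root of the Jacobian of the flow, as in [Le, Pr]. Conservative solutions of the $\mu$-Camassa–Holm equation were constructed in [Ti]. We include a short construction.

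Consider the system
$$X_t=U,\qquad U_t=P,\qquad \rho_t=\tfrac12w,\qquad w_t=\tfrac12U\rho, \tag{2.1}$$
$$P(\xi)=\frac1{4\pi}\int_\xi^{\xi+2\pi}\big(X(\xi')-X(\xi)-\pi\big)\Theta(\xi')\,d\xi',\qquad \Theta=U\rho^2+w^2,$$
with initial value $(X,U,\rho,w)=(\xi,u_0,1,u_0')$. This is a polynomial ODE for $(X-\xi,U,\rho,w)$ in $W^{1,1}(\mathbb T)^2\times L^2(\mathbb T)^2$. It therefore has a unique local solution, smooth in $t$.

Differentiation gives $P_\xi=\frac12\Theta-\frac1{4\pi}X_\xi\int\Theta$, and Fubini's theorem gives $\int PX_\xi\,d\xi=0$. Hence the defects $\delta_1=X_\xi-\rho^2$, $\delta_2=U_\xi-\rho w$ and $\delta_3=\int\Theta$ solve the linear system
$$\dot\delta_1=\delta_2,\qquad \dot\delta_2=-\frac{X_\xi}{4\pi}\delta_3,\qquad \dot\delta_3=-\int(P\delta_1+2U\delta_2)\,d\xi .$$
They vanish initially, so for all times
$$X_\xi=\rho^2,\qquad U_\xi=\rho w,\qquad \int\Theta\,d\xi=0 .$$

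The quantities
$$E=\int w^2\,d\xi,\qquad H=\int\big(Uw^2+\tfrac12U^2\rho^2\big)\,d\xi$$
are conserved, since $\dot E=\int UU_\xi=0$ and $\dot H=\int(2PP_\xi+\frac32U^2U_\xi)=0$. We also have $\|\rho\|_2^2=2\pi$, $\|U_\xi\|_1\le\sqrt{2\pi E}$ and $\int U\rho^2=-E$. Thus $U$ is bounded and the solution is global.

The formula $u(t,X(t,\xi))=U(t,\xi)$ defines $u(t)\in H^1(\mathbb T)$, with $u_x\circ X=w/\rho$ a.e. on $\{\rho\neq0\}$. Setting $\nu(t)=\int_{\{\rho=0\}}w^2\,d\xi$, we get
$$\|u_x\|_2^2+\nu=E=-\int u\,dx .$$

For a.e. $\xi$, the pair $(\rho,w)(\cdot,\xi)$ is a nonzero solution of a linear ODE. So it never vanishes, and the zeros of $\rho(\cdot,\xi)$ are isolated. By Fubini's theorem, for a.e. $t$ we have $\rho\ne0$ a.e. At such times $\nu=0$ and $P=\frac12\partial_x^{-1}(u+u_x^2)\circ X$. For smooth periodic $\chi$,
$$\frac d{dt}\int U\chi(X)X_\xi\,d\xi=\int\big(P\chi(X)+\tfrac12U^2\chi'(X)\big)X_\xi\,d\xi,$$
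so $u$ is a weak solution of (1.1).

If $u_0$ is Lipschitz, then $\operatorname{ess\,inf}\rho>0$ up to a breaking time, at which $\|u_x\|_\infty$ blows up if that time is finite. Conversely, the flow of any solution with locally bounded Lipschitz norm gives a solution of (2.1), with $\rho=\sqrt{X_\xi}$ and $w=U_\xi/\rho$. So the two notions of solution agree before breaking.

## 3. The perturbation seen from a characteristic

Fix $\xi_0$. Integrals in $\xi$ are over $[\xi_0,\xi_0+2\pi]$, and integrals of $z$ and $z^2$ below are in $x$ over $[0,2\pi]$. Put $Y=X-X(t,\xi_0)\in[0,2\pi]$. In Lagrangian formulas, $\psi$ and $\psi'$ denote the polynomials evaluated at $Y$. We use
$$\psi''=-\tfrac14,\qquad \psi'^2=\kappa^2-\tfrac12\psi,\qquad 0\le\psi\le2\kappa^2 .$$

Define
$$\gamma=\zeta(t,0),\qquad z=\zeta-\gamma,\qquad Z=z(t,Y),\qquad G=w+\psi'\rho .$$
Then
$$U=\kappa^2-\psi+Z+\gamma,\qquad Y_t=Z-\psi,\qquad Z_\xi=\rho G,\qquad N=\int G^2d\xi,$$
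and $Z$ vanishes at both endpoints.

Let $E_*=\pi^3/24=-\int\phi$ and $H_*$ be the values of $E$ and $H$ at $\phi$. We use the conserved quantities
$$\Delta=E-E_*,\qquad D=\kappa^2\Delta-(H-H_*),\qquad B=\frac D4+\frac{3\Delta^2}{16\pi}.$$

### Identities at a fixed time

Expanding $E=\int(G-\psi'\rho)^2$ gives $\Delta=N-\frac12\int z$. The constraint gives $\int z+2\pi\gamma=-\Delta$. Hence
$$\int z=2(N-\Delta),\qquad N=\frac\Delta2-\pi\gamma,\qquad \gamma=-\frac1{4\pi}\int z-\frac N{2\pi}. \tag{3.1}$$
The middle identity is the Constantin–Strauss identity in the form used in [CLL]. Since $X(t,\cdot)$ is onto, it shows that
$$d(t)^2=\frac\Delta2+\pi\big(\kappa^2-\max u(t)\big)\le N(t), \tag{3.2}$$
with equality exactly when $X(t,\xi_0)$ is a maximum point of $u(t)$.

Next,
$$\kappa^2E-H=\int(\psi-Z-\gamma)G^2d\xi+\int\Big[(\psi-\zeta)(\psi'^2-2\psi'\zeta_x)-\tfrac12(\phi+\zeta)^2\Big]dx .$$
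In the last integral, the terms linear in $\zeta$ cancel because $2(\psi\psi')'-\psi'^2-\phi=0$. The quadratic terms equal $-\frac14\int z^2-\frac12\gamma\int z-\pi\gamma^2$. Using (3.1), we obtain
$$D=\int(\psi-Z)G^2d\xi-\frac14\int z^2+\pi\gamma^2. \tag{3.3}$$
Since $|Z|\le\|\rho\|_2\|G\|_2$, it follows that whenever $N\le1$,
$$\|z\|_\infty+|\gamma|+|\Delta|\le C\sqrt N,\qquad |D|+|B|\le CN. \tag{3.4}$$

We also need an elementary fact. If $\|u_x-\phi'(\cdot-a)\|_\infty\le\kappa-\sigma$, then for $|x|\le\pi$,
$$\operatorname{sgn}(x)\,u_x(a+x)\le-\sigma+\frac{|x|}4\ \text{ a.e.},\qquad u(a+x)-u(a)\le-\sigma|x|+\frac{x^2}8. \tag{3.5}$$
For $\sigma=\kappa/2$, this shows that $a$ is a maximum point of $u$.

### Convexity in time

**Lemma 5.** For all $t$,
$$\dot N=\int\psi'G^2d\xi,\qquad \ddot N=\int\Big(\kappa^2-\frac\psi4-\frac Z4\Big)G^2d\xi+\frac1{16}\int z^2+\frac\gamma4\int z. \tag{3.6}$$
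In particular $|\dot N|\le\kappa N$. When $N\le1$,
$$\ddot N\ge\frac{\kappa^2}6N-CN^{3/2},\qquad \big|\ddot N-\kappa^2N+B\big|\le CN^{3/2}, \tag{3.7}$$
with an absolute constant $C$.

The first identity in (3.6) appears in [NPW] for regular solutions.

*Proof.* By (2.1),
$$G_t=\tfrac12U\rho-\tfrac14(Z-\psi)\rho+\tfrac12\psi'(G-\psi'\rho)=\tfrac12\psi'G+\big(\tfrac14Z+\tfrac12\gamma\big)\rho. \tag{3.8}$$
Therefore $(G^2)_t=\psi'G^2+(\frac14Z^2+\gamma Z)_\xi$, which gives the formula for $\dot N$. Differentiating once more,
$$\ddot N=-\frac14\int(Z-\psi)G^2d\xi+\int\psi'^2G^2d\xi+\int\psi'\big(\tfrac14Z^2+\gamma Z\big)_\xi\,d\xi .$$
An integration by parts in the last term gives (3.6).

For the lower bound in (3.7), insert the formula for $\gamma$ from (3.1):
$$\ddot N=\int\Big(\kappa^2-\frac\psi4\Big)G^2d\xi+\frac1{16}\int z^2-\frac1{16\pi}\Big(\int z\Big)^2+O(N^{3/2}). \tag{3.9}$$
The first term is at least $\frac12\kappa^2N$. By the Cauchy–Schwarz inequality,
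$$\int z^2\ge\frac1{2\pi}\Big(\int z\Big)^2,\qquad \Big(\int z\Big)^2=\Big(\int(\pi-x)z_x\,dx\Big)^2\le\frac{2\pi^3}3N .$$
So the next two terms of (3.9) sum to at least $-\frac{\pi^2}{48}N=-\frac13\kappa^2N$. This proves the lower bound.

Finally, eliminate $\int\psi G^2$ from (3.6) by (3.3), and use (3.1). The result is
$$\ddot N=\kappa^2N-B+\frac{\Delta\,N}{2\pi}-\frac{N^2}{4\pi}-\frac12\int ZG^2d\xi .$$
By (3.4), the last three terms are $O(N^{3/2})$. ∎

For $0\le\ell<2\pi$, let $g_\ell=\phi'(\cdot-\ell)-\phi'$. This function equals $(2\pi-\ell)/4$ on $(0,\ell)$ and $-\ell/4$ on $(\ell,2\pi)$. Hence
$$\int g_\ell^2\,dx=\pi\psi(\ell),\qquad \int\psi'g_\ell^2\,dx=\pi\psi(\ell)\psi'(\ell). \tag{3.10}$$

**Lemma 6.** If $d(t)\le1$, then $\big|\dot N^2-N^2\big(\kappa^2-\frac N{2\pi}\big)\big|\le C\,d(t)$.

*Proof.* For some $\ell$ we have $\|\zeta_x-g_\ell\|_2^2+\nu=d^2$. By (3.6) and (3.10),
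$$N=\pi\psi(\ell)+O(d),\qquad \dot N=\pi\psi(\ell)\psi'(\ell)+O(d).$$
Now use $\psi'^2=\kappa^2-\psi/2$. ∎

## 4. A variational inequality and Theorem 3(a)

For a nonnegative $H^1_0$ function $v$ on an interval, put
$$\mathcal J(v)=\int\big(vv'^2-\tfrac12v^2\big)dx .$$

**Lemma 7.** Let $V\in H^1_0(0,L)$ be positive and $C^2$ on $(0,L)$. Suppose that, for constants $s\in\mathbb R$ and $\lambda\ge0$,
$$2VV''+V'^2+V=s,\qquad VV'^2=\lambda+sV-\tfrac12V^2. \tag{4.1}$$
Assume that $\lambda=0$ or $L=2\pi$. Then every nonnegative $v\in H^1_0(0,2\pi)$ with $\int v=\int V$ satisfies $\mathcal J(v)\ge\mathcal J(V)$. If $L=2\pi$, equality holds only for $v=V$.

The case $\lambda=0$ is a form of an inequality of Sz.-Nagy [Sz].

*Proof.* Let $\mu=\int v$, $\Omega=\{v>0\}$ and $y(x)=\int_0^xv$. The map $y$ is a diffeomorphism of $\Omega$ onto an open set of full measure in $(0,\mu)$. Define $q$ by $q(0)=0$ and $q'(y(x))=2v'(x)$ for $x\in\Omega$. Changing variables gives $q(y(x))=v(x)^2$ and
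$$\int q'^2dy=4\int vv'^2dx,\qquad \int q^{1/2}dy=\int v^2dx,\qquad \int q^{-1/2}dy=|\Omega| .$$
Thus $q\in H_0^1(0,\mu)$, $q>0$ a.e., and
$$\mathcal J(v)+\lambda|\Omega|=\int_0^\mu\big(\tfrac14q'^2+W(q)\big)dy,\qquad W(q)=-\tfrac12q^{1/2}+\lambda q^{-1/2}.$$
The function $W$ is convex because $\lambda\ge0$.

Let $Q$ correspond to $V$ in the same way. By (4.1),
$$\tfrac12Q''=\frac{V''}V=-\frac1{4V}-\frac\lambda{2V^3}=W'(Q).$$
Convexity therefore gives, almost everywhere,
$$\tfrac14q'^2+W(q)-\tfrac14Q'^2-W(Q)\ge\tfrac14(q'-Q')^2+\tfrac12\big(Q'(q-Q)\big)' .$$
We have $|q-Q|\le C\sqrt y$, and $\liminf_{y\to0}\sqrt y\,|Q'(y)|=0$ because $Q'\in L^2$. The same holds at the other endpoint. So the boundary terms tend to zero along a suitable exhausting sequence of intervals, and
$$\mathcal J(v)-\mathcal J(V)\ge\lambda(L-|\Omega|)+\tfrac14\int(q'-Q')^2dy\ge0 .$$

If $L=2\pi$ and equality holds, then $q=Q$, and so $|\Omega|=2\pi$. Hence $x=\int_0^{y(x)}Q^{-1/2}$ for all $x$. This determines $y$, and therefore $v=y'=V$. ∎

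We apply the lemma to a solution at time $t$. Let $M=u(t,a)$ be its maximum, and set
$$v=M-u(t,\cdot+a),\qquad h=\frac1{2\pi}\int v\,dx .$$
The constraint gives $M=h-E/2\pi$. Since $\int(M-U)w^2d\xi\ge\int vv'^2dx$,
$$H\le ME-\int vv'^2+\frac12\int(M-v)^2=-\mathcal J(v)-\pi M^2 .$$
In terms of the conserved quantity $F=H+E^2/4\pi$, this reads
$$F\le hE-\mathcal J(v)-\pi h^2,\qquad\text{with equality if }\nu(t)=0. \tag{4.2}$$

The parabola $V=x(L-x)/8$ satisfies (4.1) with $\lambda=0$ and $s=L^2/64$. It has $\int V=L^3/48$ and $\mathcal J(V)=-L^5/5120$. Choosing $L^3/48=2\pi h$ in Lemma 7 gives
$$\mathcal J(v)+\pi h^2\ge K_0(h):=\pi h^2-\frac{\pi^5}{160}\Big(\frac h{h_*}\Big)^{5/3},\qquad h_*=\frac{\pi^2}{12}, \tag{4.3}$$
with equality for $v=\psi$. Writing $\tau=(h/h_*)^{1/3}$, we compute
$$K_0'(h)-E_*=\frac{\pi^3}{24}(4\tau^3-3\tau^2-1)=\frac\pi2(h-h_*)\,\frac{4\tau^2+\tau+1}{\tau^2+\tau+1}. \tag{4.4}$$

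*Proof of Theorem 3(a).* The last fraction in (4.4) is at least $1$. Hence, for all $h\ge0$,
$$K_0(h)\ge K_0(h_*)+E_*(h-h_*)+\frac\pi4(h-h_*)^2 .$$
The value of $F$ at $\phi$ is $F_*=h_*E_*-K_0(h_*)$. So (4.2) and (4.3) give
$$F-F_*\le h\Delta-\frac\pi4(h-h_*)^2 .$$
Since $h_*=\kappa^2+E_*/2\pi$, we have $F-F_*=h_*\Delta-D+\Delta^2/4\pi$. By (3.2), $\pi(h-h_*)=\Delta-d(t)^2$. Substituting these two identities yields
$$\big(d(t)^2+\Delta\big)^2\le16\pi B\qquad\text{for all }t. \tag{4.5}$$
In particular $B\ge0$.

Now apply (3.4) at time $t'$, with $X(t',\xi_0)$ a maximum point of $u(t')$. This gives $|\Delta|+\sqrt B\le Cd(t')$, and the claim follows from (4.5). ∎

## 5. The instability theorems

The optimality statements and Theorem 3(c) are proved in Section 6.

### Proof of Theorem 1

For small $\varepsilon_0$, two applications of Theorem 3(a) give
$$\varepsilon^2/C\le d(t)\le C\sqrt\varepsilon\qquad(t\in\mathbb R). \tag{5.1}$$
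Hence $N\ge\varepsilon^4/C$ at all times.

By (3.7), we can fix a small $n_1\in(0,\min(R,1))$, independent of the solution, such that
$$N\le n_1\quad\Longrightarrow\quad \ddot N\ge\frac{\kappa^2}7N\ \text{ and }\ B\le\kappa^2N. \tag{5.2}$$
Since $R<2\pi\kappa^2$, Lemma 6 and (5.1) give $c_1>0$ such that, after decreasing $\varepsilon_0$,
$$n_1\le N\le R\quad\Longrightarrow\quad|\dot N|\ge c_1. \tag{5.3}$$

By (5.2) and (5.3), every critical point of $N$ in $I$ is a strict local minimum. So there is at most one.

Suppose that $I$ contains a half-line. Then $N$ is eventually monotone along it. So either eventually $N\le n_1$, and $\ddot N$ has a positive lower bound, or eventually $N\ge n_1$, and $|\dot N|\ge c_1$. Both alternatives contradict $0\le N<R$. Thus $I$ is bounded, and Rolle's theorem provides $t_0$. By (5.3), $N_0<n_1$.

The upper bound in (1.2) follows from $|\dot N|\le\kappa N$. For the lower bound we take $t>t_0$, so that $\dot N>0$. The case $t<t_0$ is symmetric. We must show that
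$$t-t_0\le\kappa^{-1}\log\big(N(t)/N_0\big)+C. \tag{5.4}$$

While $N\le n_1$, (5.2) gives $N\ge N_0(1+\kappa^2(t-t_0)^2/14)$. So the time spent in the range $N\le\min(2N_0,n_1)$ is at most $\sqrt{14}/\kappa$. By (5.3), the time spent in the range $N\ge n_1$ is at most $R/c_1$.

It remains to treat the range $2N_0\le N\le n_1$. The quantity $B$ is conserved, so (5.2) at time $t_0$ gives $B\le\kappa^2N_0$. By (3.7),
$$\ddot N\ge\kappa^2(N-N_0)-CN^{3/2}\qquad\text{as long as }N\le n_1 .$$
Multiply by $2\dot N$ and integrate from $t_0$. For $N\ge 2N_0$ this gives
$$\dot N^2\ge\kappa^2(N-N_0)^2-CN^{5/2}\ge\kappa^2(N-N_0)^2\big(1-C'\sqrt N\big),$$
with an absolute constant $C'$. We may assume that $n_1$ was chosen with $C'\sqrt{n_1}\le\frac12$. Then
$$\frac{dt}{dN}\le\frac1{\kappa(N-N_0)}+\frac C{\sqrt N}.$$
Integrating from $2N_0$ proves (5.4), and hence (1.2).

If $\xi_0$ is a maximum point of $u_0$, then $N(0)=\varepsilon^2$ by (3.2). The bound $|\dot N|\le\kappa N$ gives $T\ge\kappa^{-1}\log(R/\varepsilon^2)$. Applying (1.2) on the component containing $0$,
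$$T\le|t_0|+(T-t_0)\le\frac1\kappa\log\frac{C\varepsilon^2}{N_0}+\frac1\kappa\log\frac{CR}{N_0}\le\frac6\kappa\log\frac1\varepsilon+C .$$
Finally, (3.1) gives $\zeta(T,0)=\Delta/2\pi-R/\pi$, and $\Delta=O(\varepsilon)$ by (3.4). ∎

### Proof of Theorem 2

Let $J$ be a nondegenerate interval on which $d_\infty<\kappa-\sigma$. We show that the crest follows one characteristic on $J$, and then apply Theorem 1. For $t\in J$, choose $a=a(t)$ with $\|u_x-\phi'(\cdot-a)\|_\infty\le\kappa-\sigma$.

*Step 1: $a$ is the only maximum point of $u(t)$.* By (3.5), any other maximum point $a'$ lies at distance at least $8\sigma$ from $a$. Then $\phi(\cdot-a')$ is convex on $[a-4\sigma,a+4\sigma]$. By (3.5) again, $\chi=u-\phi(\cdot-a')$ satisfies
$$\chi(a+4\sigma)+\chi(a-4\sigma)-2\chi(a)\le-4\sigma^2 .$$
The left side has modulus at most $\sqrt{8\sigma}\,\|\chi'\|_2$. By (3.2) and (5.1), $\|\chi'\|_2\le d(t)\le C\sqrt\varepsilon$. This is a contradiction for small $\varepsilon_0$.

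*Step 2: $a(t)$ is a characteristic.* On $J$ we have $|u_x|\le2\kappa$. Hence $|w|\le2\kappa|\rho|$ for a.e. $(t,\xi)\in J\times\mathbb T$. By continuity in $t$, for a.e. $\xi$ this holds at every $t\in J$. Since $(\rho,w)\neq(0,0)$, for those $\xi$ the function $\rho$ does not vanish on $J$.

It follows that $X(t,\cdot)$ is a homeomorphism. So $U(t,\cdot)$ has a unique maximum point $\xi(t)\in\mathbb T$, and by uniqueness $\xi(t)$ is continuous. The slope $S=w/\rho$ satisfies $S_t=\frac12(U-S^2)$, which is uniformly bounded on $J$.

Fix $t_1\in J$. By (3.5), $S(t_1,\cdot)\ge\sigma/2$ a.e. on an interval immediately to the left of $\xi(t_1)$. Likewise $S(t_1,\cdot)\le-\sigma/2$ a.e. on an interval immediately to the right. These signs persist for $t\in J$ near $t_1$. Since $U_\xi=\rho^2S$ and $\xi(t)$ is continuous, $\xi(t)=\xi(t_1)$ for such $t$. So $\xi(t)$ equals a constant $\xi_0$ on $J$.

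*Step 3: the length of $J$.* For this $\xi_0$ we have $N=d^2<1$ on $J$. Thus $J$ lies in a component $I$ from Theorem 1 with $R=1$. For $t\in J$, Theorem 3(a) gives
$$N(t)=d(t)^2\le Cd(t_0)\le C\sqrt{N_0}.$$
By (1.2), $e^{\kappa|t-t_0|}\le CN_0^{-1/2}\le C\varepsilon^{-2}$. Therefore $|J|\le\frac4\kappa\log\frac1\varepsilon+C$. ∎

### Proof of Theorem 3(b)

The upper bound follows from part (a). For the lower bound, assume without loss of generality that $f(0)=0$, and take $\xi_0=0$. Then $z(0,\cdot)=\varepsilon f$. Constants may now depend on $f$. By Lemma 5, $N(t)\le C\varepsilon^2e^{\kappa t}$ for $t\ge0$. We only consider times with $e^{\kappa t}\le1/\varepsilon$, so that $N\le1$.

*The characteristic stays at the crest.* Before breaking, (3.8) shows that $g=G/\rho=\zeta_x(t,Y)$ solves
$$g_t=\psi'g-\tfrac12g^2+\tfrac14Z+\tfrac12\gamma .$$
By (3.4), $|Z|+|\gamma|\le C\varepsilon e^{\kappa t/2}$. So, for some $C_1\ge1$, the continuous function $\Gamma=\|g\|_\infty$ satisfies
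$$\Gamma(t)\le e^{\kappa t}\Big(C_1\varepsilon+\frac12\int_0^te^{-\kappa t'}\Gamma(t')^2dt'\Big).$$
Put $\theta=\kappa/(4C_1)$ and $t_1=\kappa^{-1}\log(\theta/\varepsilon)$. On $[0,t_1]$, the bound $\Gamma\le2C_1\varepsilon e^{\kappa t}$ improves itself to $\Gamma\le\frac32C_1\varepsilon e^{\kappa t}$. Hence there is no breaking on $[0,t_1]$, and $\Gamma\le\kappa/2$ there. By (3.5) and (3.2), $d(t_1)^2=N(t_1)$.

*The growing mode is always excited.* Let $\Lambda=\kappa^2N+\kappa\dot N-B$. By (3.7),
$$\dot\Lambda=\kappa\Lambda+O(N^{3/2}),\qquad \Lambda=\ddot N+\kappa\dot N+O(N^{3/2}).$$
Since $\kappa^2-\frac14\psi+\kappa\psi'=\frac1{32}(2\pi-x)^2$, formulas (3.6) and (3.9) give $\Lambda(0)=c_f\varepsilon^2+O(\varepsilon^3)$, where
$$c_f=\frac1{32}\int(2\pi-x)^2f'^2+\frac1{16}\int f^2-\frac1{16\pi}\Big(\int f\Big)^2 .$$
Put $j=(2\pi-x)f'+f$. Integration by parts gives
$$\int j^2=\int(2\pi-x)^2f'^2+2\int f^2,\qquad \int j=2\int f .$$
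Therefore $c_f=\frac1{32}\int(j-\bar j)^2$, where $\bar j$ is the mean of $j$. If $j$ were constant, then $f$ would be affine on $(0,2\pi)$ and hence zero. So $c_f>0$.

Integrating the equation for $\Lambda$, we get
$$e^{-\kappa t_1}\Lambda(t_1)=c_f\varepsilon^2+O(\varepsilon^3e^{\kappa t_1/2})=c_f\varepsilon^2+O(\varepsilon^{5/2}).$$
Since $B\ge0$, we have $\Lambda\le2\kappa^2N$. Hence $d(t_1)^2=N(t_1)\ge c_f\theta\varepsilon/(4\kappa^2)$ for small $\varepsilon$. ∎

## 6. Optimality and Theorem 3(c)

We use two-peak solutions. Multipeakons of the $\mu$-Camassa–Holm equation go back to [LMT]. Let $\ell\in(0,2\pi)$ and $\alpha$ solve
$$\dot\ell=(2\alpha-1)\psi(\ell),\qquad \dot\alpha=\alpha(1-\alpha)\psi'(\ell). \tag{6.1}$$
Then $\beta=\alpha(1-\alpha)\psi(\ell)$ is constant. Put
$$u=(1-\alpha)\phi(x-b)+\alpha\phi(x-b-\ell)+\frac\beta2,\qquad \dot b=u(t,b).$$
By (3.10), $E=E_*-\pi\beta=-\int u$, so $u$ is admissible.

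Both sides of (1.1) have mean zero, so it suffices to verify the equation after two derivatives in $x$. It then reads
$$m_t+(um)_x+\langle u_x\rangle m=0,\qquad m=\tfrac\pi2\big((1-\alpha)\delta_b+\alpha\delta_{b+\ell}\big),$$
where $\langle u_x\rangle$ is the average of the one-sided slopes. This average equals $\alpha\psi'(\ell)$ at $b$ and $-(1-\alpha)\psi'(\ell)$ at $b+\ell$. So the equation follows from (6.1).

In the frame of the characteristic $b$ we have $\zeta_x=\alpha g_\ell$. Hence
$$N=\pi\alpha^2\psi(\ell)=\pi\beta\frac\alpha{1-\alpha},\qquad \dot N=\psi'(\ell)N,\qquad \|\zeta_x\|_\infty<2\kappa|\alpha|. \tag{6.2}$$
When $|\alpha|\le\frac14$, the point $b$ is a maximum point of $u$ and $d^2=N$.

**The thresholds.** Take $\ell(0)=\pi$ and $\alpha(0)>0$ small, so that $\beta\asymp\alpha(0)$. Conservation of $\beta$ keeps $(\alpha,\ell)$ in a compact subset of $(0,1)\times(0,2\pi)$. The solution is therefore globally Lipschitz. By (6.2) and its analogue for the other peak, at all times
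$$N<\frac{\pi^3}8,\qquad d_\infty<2\kappa\min(\alpha,1-\alpha)\le\frac\pi4 .$$
So Theorem 1 fails for $R=\pi^3/8$, and Theorem 2 fails for $\sigma=0$.

**The times.** For the same solution, $\dot N(0)=0$ and $N(0)\asymp\beta^2$. By (1.2), $N\asymp\beta^2e^{\kappa|t|}$ until $N$ reaches $R$. Starting at $t=0$, we have $\varepsilon\asymp\beta$ and $T=\frac2\kappa\log\frac1\varepsilon+O(1)$.

Now fix $\alpha_0\in(0,\frac14]$ and let $\beta\to0$. By (6.2), the maximal interval $[t_-,t_+]\ni0$ on which $\alpha\le\alpha_0$ has $|t_\pm|=\frac1\kappa\log\frac1\beta+O(1)$. Restart the solution at $t_-$, so that $\varepsilon^2\asymp\beta$. The escape time is then
$$\frac3\kappa\log\frac1\beta+O(1)=\frac6\kappa\log\frac1\varepsilon+O(1).$$
Also $d_\infty<\kappa/2$ on $[t_-,t_+]$, an interval of length $\frac4\kappa\log\frac1\varepsilon+O(1)$. This proves all the optimality claims in Theorems 1 and 2.

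**Proof of Theorem 3(c).** Take $\ell(0)=\pi$ and $\alpha(0)<0$ small. Then $\beta<0$, the function $\alpha$ stays negative, and $(1-2\alpha)^2=1+4|\beta|/\psi(\ell)$. So
$$\dot\ell\le-2\sqrt{|\beta|\psi(\ell)} .$$
Hence $\ell\to0$ in finite time, with $\alpha^2\ell\to|\beta|/\kappa$. It follows that
$$\int_0^\ell|\zeta_x|^p\,dx\asymp\ell^{1-p/2}\to\infty\qquad\text{for every }2<p<\infty,$$
and $\|\zeta_x\|_\infty\to\infty$ as well.

For $1\le p\le2$, note that (3.1) and the constraint give $N=-\frac12\int\zeta-\pi\gamma\le2\pi\|\zeta\|_\infty$. So admissible data close to $\phi$ in $W^{1,p}$ have small $d(0)$. By Theorem 3(a) and (3.4), the solution stays close to the orbit in $H^1$, and hence in $W^{1,p}$. ∎

## 7. The cusped waves

For $0<r\le1$ and $|\vartheta|<\pi/2$, let
$$\omega_r(\vartheta)=\frac{\cos^2\vartheta}{\sqrt{1-r\sin^2\vartheta}}.$$
Define $A=A(r)$ by $\sqrt{8Ar}\int_{-\pi/2}^{\pi/2}\omega_r=2\pi$, and define $V_r$ on $[0,2\pi]$ parametrically by
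$$x=\sqrt{8Ar}\int_{-\pi/2}^\vartheta\omega_r,\qquad V_r=A\cos^2\vartheta .$$
Then $V_r'=-\sqrt{A/2r}\,\tan\vartheta\,\sqrt{1-r\sin^2\vartheta}$, and (4.1) holds with
$$\lambda=\frac{A^2(1-r)}{2r}\ge0,\qquad s=\frac{A(2r-1)}{2r}.$$

Set $\phi_r=s-V_r$, extended periodically. Away from the crest, $\phi_r$ solves the profile equation $(c^2-2\eta)\eta''-\eta'^2+\eta=0$ with $c^2$ replaced by $2s$. We have $\phi_1=\phi$. For $r<1$ there is a cusp of order $|x|^{2/3}$.

The cusped waves of [LP, NPW] are the profiles with $\lambda>0$ and $s>0$; in the notation of [NPW], $\lambda=\mathcal E-\mathcal E_c$. Every quadratic $\lambda+sV-\frac12V^2$ with $\lambda>0$ has the above form for some $A>0$ and $r\in(0,1)$, and the period then fixes $A$. So all these waves belong to our family.

Put $h_r=\frac1{2\pi}\int V_r$ and $E_r=\int V_r'^2$. Then
$$h_r=A\,\frac{\int\cos^2\vartheta\;\omega_r\,d\vartheta}{\int\omega_r\,d\vartheta},\qquad E_r=\sqrt{\frac{2A^3}r}\int_{-\pi/2}^{\pi/2}\sin^2\vartheta\sqrt{1-r\sin^2\vartheta}\,d\vartheta .$$
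Integrate the first equation of (4.1) against $1$ and against $V_r$. Since $V_rV_r'$ vanishes at the endpoints, we get
$$E_r=2\pi(h_r-s),\qquad 3\int V_rV_r'^2-\int V_r^2=-2\pi sh_r. \tag{7.1}$$
The first identity says that $\phi_r$ is admissible.

**Lemma 8.** The functions $h_r$ and $E_r$ are continuous and strictly decreasing on $(0,1]$. Moreover $h_1=h_*$, $E_1=E_*$, and $h_r\to\infty$ as $r\to0$.

*Proof.* Continuity follows by dominated convergence, and $V_1=\psi$. Since $\omega_r$ increases with $r$, the amplitude $A$ is strictly decreasing. It tends to $\infty$ as $r\to0$. Both factors in $E_r$ are therefore decreasing.

For $r<r'$, the ratio $\omega_{r'}/\omega_r$ is an increasing function of $\sin^2\vartheta$. By Chebyshev's integral inequality, the $\omega_r$-average of $\cos^2\vartheta$ is nonincreasing in $r$. This gives the claims about $h_r$. ∎

Define $K:[0,\infty)\to\mathbb R$ by
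$$K=K_0\ \text{ on }[0,h_*],\qquad K(h_r)=\mathcal J(V_r)+\pi h_r^2\ \text{ for }0<r\le1 .$$
The two definitions agree at $h_*$. By Lemma 7 and (4.3), every nonnegative $v\in H^1_0(0,2\pi)$ with mean $h$ satisfies
$$\mathcal J(v)+\pi h^2\ge K(h). \tag{7.2}$$
When $h=h_r$, equality forces $v=V_r$.

**Lemma 9.** For $0<r<1$, the function $h\mapsto hE_r-K(h)$ attains its maximum only at $h=h_r$.

*Proof.* By (7.1), the derivative of $\mathcal J(\tau V_r)+\pi\tau^2h_r^2$ at $\tau=1$ equals $h_rE_r$. Applying (7.2) to $v=(h_{r'}/h_r)V_r$ therefore gives
$$K(h_{r'})\le K(h_r)+E_r(h_{r'}-h_r)+O\big((h_{r'}-h_r)^2\big),$$
locally uniformly in $r,r'\in(0,1]$. Exchanging $r$ and $r'$ and using the continuity of $E_r$, we obtain $K'(h_r)=E_r$.

By Lemma 8, $K'$ increases strictly on $[h_*,\infty)$, starting from $E_*$. By (4.4), $K'<E_*$ on $[0,h_*)$. So $E_r-K'(h)$ is positive for $h<h_r$ and negative for $h>h_r$. ∎

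*Proof of Theorem 4.* We conclude by compactness, as in [Pa]. Take admissible data $u_{0}^n\to\phi_r$ in $H^1$ and arbitrary times $t_n$. It suffices to show that, along a subsequence, translates of $u^n(t_n)$ converge to $\phi_r$ in $H^1$ and $\nu^n(t_n)\to0$.

The conserved quantities satisfy $E^n\to E_r$ and $F^n\to F(\phi_r)$. By the equality case of (4.2), $F(\phi_r)=h_rE_r-K(h_r)$.

Translate a maximum point of $u^n(t_n)$ to $0$, and let $v_n=\max u^n(t_n)-u^n(t_n)$. This sequence is bounded in $H^1_0(0,2\pi)$. A subsequence converges weakly and uniformly to some $v\ge0$, with mean $h$. Since $\sqrt{v_n}\,v_n'\rightharpoonup\sqrt v\,v'$ in $L^2$, we have $\mathcal J(v)\le\liminf\mathcal J(v_n)$. Passing to the limit in (4.2) and using (7.2),
$$h_rE_r-K(h_r)\le hE_r-\mathcal J(v)-\pi h^2\le hE_r-K(h).$$
Lemma 9 forces $h=h_r$. Equality then holds in (7.2), so $v=V_r$.

Finally,
$$\|v_n'\|_2^2+\nu^n(t_n)=E^n\to E_r=\|V_r'\|_2^2 .$$
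Together with weak convergence, this gives $v_n\to V_r$ in $H^1$ and $\nu^n(t_n)\to0$. The means converge too, because $\int u^n(t_n)=-E^n\to\int\phi_r$. Hence the translates of $u^n(t_n)$ converge to $\phi_r$ in $H^1$. ∎

## References

[CLL] R. M. Chen, J. Lenells, Y. Liu, *Stability of the μ-Camassa–Holm peakons*, J. Nonlinear Sci. 23 (2013); arXiv:1011.4130.

[CS] A. Constantin, W. Strauss, *Stability of peakons*, Comm. Pure Appl. Math. 53 (2000), 603–610.

[GLW] Y. Gao, H. Liu, T. K. Wong, *Stability of peakons of the Camassa–Holm equation beyond wave breaking*, arXiv:2203.03460.

[KLM] B. Khesin, J. Lenells, G. Misiołek, *Generalized Hunter–Saxton equation and the geometry of the group of circle diffeomorphisms*, Math. Ann. 342 (2008), 617–656.

[Le] J. Lenells, *The Hunter–Saxton equation describes the geodesic flow on a sphere*, J. Geom. Phys. 57 (2007).

[LMT] J. Lenells, G. Misiołek, F. Tığlay, *Integrable evolution equations on spaces of tensor densities and their peakon solutions*, Comm. Math. Phys. 299 (2010), 129–161.

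[LP] S. Locke, D. E. Pelinovsky, *On smooth and peaked travelling waves in a local model for shallow water waves*, J. Fluid Mech. 1004 (2025), A1.

[MP] A. Madiyeva, D. E. Pelinovsky, *Growth of perturbations to the peaked periodic waves in the Camassa–Holm equation*, SIAM J. Math. Anal. 53 (2021); arXiv:2006.09516.

[NP] F. Natali, D. E. Pelinovsky, *Instability of H¹-stable peakons in the Camassa–Holm equation*, J. Differential Equations 268 (2020); arXiv:1903.02636.

[NPW] F. Natali, D. E. Pelinovsky, S. Wang, *Instability of the peaked traveling wave in a local model for shallow water waves*, J. Nonlinear Waves 1 (2025), e10; arXiv:2503.15071.

[Pa] J. M. Palacios, *Orbital stability of Camassa–Holm cuspons*, arXiv:2612.14583.

[Pr] S. C. Preston, *Solar models and McKean's breakdown theorem for the μCH and μDP equations*, arXiv:2107.11917.

[Sz] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941).

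[Ti] F. Tığlay, *Conservative weak solutions of the periodic Cauchy problem for μHS equation*, J. Math. Phys. 56 (2015).
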